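\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\nerve}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\src}{src}
\DeclareMathOperator{\tgt}{tgt}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

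\title{Weak computads compute the homology\\ of the Street nerve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We prove that the polygraphic homology of a strict $\omega$-category, computed
  from a resolution by a computad for weak $\omega$-categories, is the homology
  of its Street nerve. This was conjectured by Guetta, and with local
  coefficients by Guetta and Maltsiniotis. It is false for resolutions by strict
  computads. We also show that the polygraphic homology of a weak
  $\omega$-category does not depend on the resolution. The proofs use hom
  $\omega$-categories and indecomposable cells, and need no model structure.
  Finally, we show that the indecomposable cells in the hom of a computad with
  one object and no generating arrows compute the homology of a loop space.
\end{abstract}

\section{Introduction}

A strict $\omega$-category $C$ has two natural homologies. Its \emph{singular
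homology} is the homology of its Street nerve $NC$~\cite{street}. Its
\emph{polygraphic homology}, introduced by M\'etayer~\cite{metayer}, is computed
from generators. One resolves $C$ by an $\omega$-category that is free on a
computad, also called a polygraph, and forms a chain complex with one basis
element for each generator. This is the analogue of cellular homology, and it is
the homology that is used in higher-dimensional rewriting.

The two homologies agree for monoids~\cite{lm} and for
categories~\cite{guetta-cat}, also with local coefficients~\cite{gm}. They do
not agree in general. Ara and Maltsiniotis observed that the monoid $\N$, seen
as a $2$-category $B^2\N$ with one object and one arrow, is free on a single
$2$-cell, while its nerve is a $K(\Z,2)$~\cite{ara-B,guetta}. Guetta conjectured
that this is a defect of strictness: if $C$ is resolved by a computad for
\emph{weak} $\omega$-categories, then the resulting homology is always the
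singular homology of $C$~\cite[Introduction, ``The big picture'']{guetta}.
Guetta and Maltsiniotis later made the corresponding conjecture with local
coefficients, for weak $\omega$-categories in the style of
Grothendieck~\cite{gm}. In this paper, we prove that weak resolutions do compute
singular homology, with arbitrary local coefficients.

\paragraph{Contributions.}
Our main result is Theorem~\ref{thm:main}. Let $C$ be a strict
$\omega$-category, let $M$ be a local system on it, and let $P\to C$ be a
resolution by a computad for weak $\omega$-categories. We construct a natural
isomorphism
\[
  H_*\bigl(\lambda(P;M)\bigr)\;\cong\;H_*(NC;M),
\]
where $\lambda(P;M)$ is the complex with one copy of the coefficients for each
generator of $P$. We also show that the polygraphic homology of an arbitrary
weak $\omega$-category is the homology of its cellular nerve. In particular, it
is independent of the resolution.

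The results hold for every theory that is freely generated by operations and is
contractible, in the sense of Definition~\ref{def:signature}. This includes the
theory of Batanin and Leinster~\cite{batanin,leinster}, which is also a
coherator in the sense of Grothendieck and
Maltsiniotis~\cite{maltsiniotis,ara-thesis,bourke}. We treat other coherators in
so far as they are presented in this form. Guetta also suggests defining the
singular homology of a non-strict $\omega$-category through its groupoid
completion. We use the cellular nerve instead, and we do not compare the two.

\paragraph{Related work.}
Our method comes from Benjamin and Markakis~\cite{bm}. They construct the homs
of a weak $\omega$-category by suspending its operations. They then prove that
the homs of a computad are free, using that every cell is either indecomposable
or a composite in exactly one way. We use both ingredients. Unique decomposition
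shows that the relations defining $\lambda(P;M)$ are independent, and homs allow
an induction on the homological degree. The inductive description of computads
is due to Dean et al.~\cite{dean}, and for general signatures to
Markakis~\cite{markakis}. Homs were first constructed by Cottrell and
Fujii~\cite{cf}.

The cellular nerve is due to Berger~\cite{berger}. For strict
$\omega$-categories, Ara and Maltsiniotis~\cite{am} compared it with the Street
nerve, and their bisimplicial theorem is an input to our proof. In the strict
case, independence of the resolution is proved with cylinders~\cite{metayer} and
is explained by the folk model structure~\cite{lmw}. Fujii, Hoshino and
Maehara~\cite{fhm-we,fhm-fib} have taken steps towards a weak analogue of that
model structure, and a proof of the homotopy hypothesis for Grothendieck
$\infty$-groupoids appeared in a recent preprint~\cite{openai}. We use neither a
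model structure on weak $\omega$-categories nor the homotopy hypothesis.

\paragraph{Overview.}
Section~\ref{sec:strict} collects what we need about pasting diagrams and the
Street nerve. In Section~\ref{sec:weak}, we recall computads and weak
$\omega$-categories, and we construct the hom functor for every contractible
signature.

To a weak $\omega$-category $X$ we attach the category $\T/X$ of pasting
diagrams in $X$. In Section~\ref{sec:homology}, we show that for a computad $P$,
\[ H_*(\T/P;M)\cong H_*\bigl(\lambda(P;M)\bigr). \]
This is the step that fails for strict computads. In Section~\ref{sec:nerve}, we
show that $\T/X$ has the homotopy type of $NC$ whenever there is an equivalence
$X\to C$ to a strict $\omega$-category. If the comparison map is $n$-connected
for all such equivalences, then applying this to homs shows that it is
$(n+1)$-connected. The main theorem follows by combining the two sections.

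We conclude in Section~\ref{sec:applications} with lower bounds on the size of
resolutions, and with the homology of the hom of the Eckmann--Hilton computad.

\section{Pasting diagrams and the Street nerve}\label{sec:strict}

In this section, we fix notation and state the results on strict
$\omega$-categories that we will use.

For a globular set $X$ with $0$-cells $x,y$, let $\Omega(X,x,y)$ be the globular
set whose $n$-cells are the $(n+1)$-cells of $X$ with $0$-source $x$ and
$0$-target $y$. This functor on bipointed globular sets has a left adjoint, the
suspension $\Sigma$. A \emph{tree} is a finite list $B=\br[B_1,\dots,B_m]$ of
trees, and its globular set of \emph{positions} is the wedge sum
\[ \Pos B=\Sigma\Pos B_1\vee\dots\vee\Sigma\Pos B_m . \]
It is connected, and its $0$-cells are $0,\dots,m$. We write $\Sigma B=\br[B]$,
$D_0=\br[\,]$ and $D_{n+1}=\Sigma D_n$, so that $\Pos D_n$ represents $n$-cells.

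Let $\overline B$ be the free strict $\omega$-category on $\Pos B$. Its hom from
$i$ to $j$ is $\overline{B_{i+1}}\times\dots\times\overline{B_j}$ when $i\le j$,
and is empty otherwise. For $n\ge\dim B$, we write $\langle B\rangle_n$ for the
composite of the whole diagram, regarded as an $n$-cell of $\overline B$.

The \emph{abelianisation} $\lambda C$ of a strict $\omega$-category is generated
in degree $n$ by the $n$-cells, subject to $[x\ast_k y]=[x]+[y]$. Its
differential is $d[x]=[\tgt x]-[\src x]$. The complex $\lambda\overline B$ has
the positions of $B$ as a basis, and
\begin{equation}\label{eq:total}
  [\langle B\rangle_n]=\sum_{p\in\Pos_nB}[p].
\end{equation}
It is the cellular chain complex of the geometric realisation of $\Pos B$. That
space is contractible by induction on $B$, so the augmentation
$\lambda\overline B\to\Z$ is a quasi-isomorphism.

\subsection{Equivalences}

A cell $u\colon x\to y$ of a strict $\omega$-category is \emph{reversible},
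coinductively, if there is a cell $y\to x$ whose two composites with $u$ are
connected to identities by reversible cells. We then write $x\sim y$. A morphism
of globular sets $f\colon X\to C$ into a strict $\omega$-category is an
\emph{equivalence} if
\begin{itemize}
\item every $0$-cell $c$ of $C$ satisfies $fx\sim c$ for some $0$-cell $x$, and
\item for all parallel cells $x,x'$ of $X$ and every $u\colon fx\to fx'$, there
  is $v\colon x\to x'$ with $fv\sim u$.
\end{itemize}
These are the $\omega$-weak equivalences of~\cite{lmw,fhm-we}. A morphism of
globular sets, with arbitrary target, is a \emph{trivial fibration} if it
satisfies the same conditions with $\sim$ replaced by equality. Trivial
fibrations are closed under composition, products and pullback. It is immediate
from the definition that equivalences induce equivalences on homs, that they are
closed under finite products and disjoint unions, and that they include the
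trivial fibrations with strict target.

\begin{theorem}[{Guetta \cite[Chapter 3]{guetta}}]\label{thm:folk}
  If a strict $\omega$-functor $f$ between strict $\omega$-categories is an
  equivalence, then $Nf$ is a weak homotopy equivalence.
\end{theorem}

\subsection{The nerve in terms of homs}

For a globular set $X$ and $k\ge0$, let
\begin{equation}\label{eq:Sk}
  S_kX=\coprod_{x_0,\dots,x_k\in X_0}
  \Omega(X,x_0,x_1)\times\dots\times\Omega(X,x_{k-1},x_k).
\end{equation}
For a strict $\omega$-category $C$, composition and identities make
$S_\bullet C$ a simplicial object in strict $\omega$-categories. The simplicial
set $NS_0C$ is the discrete set $C_0$.

\begin{theorem}[{Ara--Maltsiniotis \cite[Section 3]{am}}]\label{thm:am}
  There is a zigzag of weak homotopy equivalences, natural in the strict
  $\omega$-category $C$, between $NC$ and the diagonal of the bisimplicial set
  $NS_\bullet C$.
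\end{theorem}

\begin{corollary}\label{cor:tree}
  For every tree $B$, the nerve $N\overline B$ is weakly contractible.
\end{corollary}
\begin{proof}
  Let $B=\br[B_1,\dots,B_m]$. Since $N$ preserves products, we may assume by
  induction that the non-empty homs of $\overline B$ have weakly contractible
  nerves. The projection from $NS_k\overline B$ to the set of monotone maps
  $[k]\to[m]$ is then a weak equivalence for every $k$. Taking diagonals gives
  $N\overline B\simeq\Delta^m$.
\end{proof}

A map of simplicial sets is \emph{$n$-connected} if its homotopy fibres are
$(n-1)$-connected. Every map is $(-1)$-connected, and a map that is
$n$-connected for all $n$ is a weak equivalence. We use the Bousfield--Kan
formula~\cite{bk} for homotopy colimits, and three standard facts. The last two
are cases of~\cite[Lemma~2.4]{erw}.
\begin{itemize}
\item[(C1)] If $f$ and $gf$ are $n$-connected, then so is $g$.
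\item[(C2)] A homotopy colimit of $n$-connected maps is $n$-connected.
\item[(C3)] A map of bisimplicial sets that is a weak equivalence in degree $0$
  and $n$-connected in every positive degree has an $(n+1)$-connected diagonal.
\end{itemize}

\section{Computads and weak \texorpdfstring{$\omega$}{omega}-categories}
\label{sec:weak}

We describe weak $\omega$-categories by their generating operations,
following~\cite{dean,markakis}. The definition below is by recursion on the
dimension. We write $TB$ for the free algebra on $\Pos B$, and we identify a map
$\sigma\colon\Pos B\to X$ into an algebra with its extension $TB\to X$. The
image of a cell $a$ of $TB$ is written $a[\sigma]$.

\begin{definition}\label{def:signature}
  A \emph{signature} consists of sets $O_n$ of $n$-dimensional
  \emph{operations}, for $n\ge1$. Each $o\in O_n$ has an arity, which is a tree
  $B_o$ of dimension at most $n$. It also has a boundary, which is a pair
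  $(a_o,b_o)$ of parallel $(n-1)$-cells of $TB_o$. These cells involve only
  operations of lower dimension. An \emph{algebra} is a globular set $X$
  equipped with an $n$-cell
  \[ o(\sigma)\colon a_o[\sigma]\to b_o[\sigma] \]
  for every $o\in O_n$ and $\sigma\colon\Pos B_o\to X$. We require that $a_o$
  and $b_o$ evaluate in $\overline{B_o}$ to the source and the target of
  $\langle B_o\rangle_n$. Every strict $\omega$-category is then an algebra, with
  $o(\sigma)$ the composite of the diagram $\sigma$. The signature is
  \emph{contractible} if the canonical morphism
  \[ \pi_B\colon TB\to\overline B \]
  is a trivial fibration for every tree $B$.
\end{definition}

\begin{example}
  The \emph{standard signature} has one $n$-dimensional operation for each tree
  $B$ of dimension at most $n$ and each full $(n-1)$-sphere $A$ of $TB$. Its
  algebras are the weak $\omega$-categories of Batanin and Leinster~\cite{dean}.
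  It is contractible, because $\pi_B$ is a pullback of the arity map of
  Leinster's operad; see~\cite[Section~2.2]{fhm-fib}.
\end{example}

From now on we fix a contractible signature, and we call its algebras \emph{weak
$\omega$-categories}. Morphisms preserve the operations strictly. Limits are
computed in globular sets. So are coproducts, since each $\Pos B$ is connected.
There are no $0$-dimensional operations, so $\pi_B$ is bijective on $0$-cells.

A \emph{computad} $P$ consists of sets $V_n$ of generators, where each $v\in V_n$
with $n>0$ is attached to a pair of parallel $(n-1)$-cells. Its $n$-cells are
generated inductively by two constructors~\cite{dean,markakis}:
\[
  \var v\quad(v\in V_n),\qquad\qquad
  o(\sigma)\quad(o\in O_n,\ \sigma\colon\Pos B_o\to P).
\]
They form the free weak $\omega$-category on $P$, which we also denote by $P$.
For example, $TB$ is the computad whose generators are the positions of $B$.
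Following~\cite{bm}, a cell of a weak $\omega$-category is \emph{indecomposable}
if it is not of the form $o(\sigma)$. In a computad, the indecomposable cells are
the generators, and every other cell determines $o$ and $\sigma$. We may
therefore define the \emph{depth} of an $n$-cell recursively. Generators have
depth $0$, and the depth of $o(\sigma)$ is the least positive integer that
exceeds the depth of $\sigma(p)$ for all $p\in\Pos_nB_o$.

A \emph{resolution} of a weak $\omega$-category $X$ is a morphism $P\to X$ from a
computad that is a trivial fibration. Resolutions exist~\cite{garner,dean}: in
each dimension, adjoin one generator for every boundary in $P$ and every filler
of its image in $X$.

\subsection{Hom \texorpdfstring{$\omega$}{omega}-categories}

The next construction is the suspension of operations of~\cite{bm}, adapted to
an arbitrary contractible signature.

\begin{proposition}\label{prop:hom}
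  The functor $\Omega$ lifts to a functor from bipointed weak
  $\omega$-categories to weak $\omega$-categories. On strict
  $\omega$-categories, it gives the usual hom.
\end{proposition}
\begin{proof}
  Suppose that the operations of dimension less than $n$ have been defined on
  every $\Omega(X,x,y)$, naturally, and that they are the usual composites when
  $X$ is strict. Let $o\in O_n$ have arity $B$. Evaluating $a_o$ and $b_o$ along
  the unit
  \[ \Pos B\to\Omega(T\Sigma B,0,1) \]
  gives two parallel $n$-cells of $T\Sigma B$. The hom of $\overline{\Sigma B}$
  from $0$ to $1$ is $\overline B$. By naturality, these two cells therefore lie
  over the source and the target of $\langle\Sigma B\rangle_{n+1}$. Since
  $\pi_{\Sigma B}$ is a trivial fibration, we can choose a cell $\Sigma o$ between
  them that lies over $\langle\Sigma B\rangle_{n+1}$.

  For $\sigma\colon\Pos B\to\Omega(X,x,y)$ with transpose
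  $\sigma^\flat\colon\Pos\Sigma B\to X$, we put
  \[ o(\sigma)=(\Sigma o)[\sigma^\flat]. \]
  This cell has the required boundary by naturality of the lower operations. It
  is natural in $X$, and it is the composite of $\sigma$ when $X$ is strict.
\end{proof}

For the standard signature, we take $\Sigma o$ to be the suspended coherence, and
we recover the hom functor of~\cite{bm}.

Formula~\eqref{eq:Sk} now defines an endofunctor $S_k$ on weak
$\omega$-categories for each $k\ge1$. We will not need composition morphisms
between these functors. Since $\Pos B$ is connected, the adjunction
$\Sigma\dashv\Omega$ of globular sets gives a bijection
\begin{equation}\label{eq:rep}
  \Hom(TB,S_kX)\cong\Hom\bigl(T\br[B,\dots,B],X\bigr),
\end{equation}
natural in $X$, where the list contains $k$ copies of $B$.

\section{The homology of a computad}\label{sec:homology}

In this section, we define the singular and the polygraphic homology of a weak
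$\omega$-category, and we show that they agree on computads.

Let $\T$ be the category whose objects are the trees and whose morphisms
$B\to B'$ are the morphisms $TB\to TB'$. For a weak $\omega$-category $X$, the
category $\T/X$ has as objects the pairs $(B,\sigma\colon TB\to X)$. It is the
category of elements of the cellular nerve of $X$~\cite{berger}. Every morphism
$TB\to C$ into a strict $\omega$-category factors through $\pi_B$ by a unique
strict $\omega$-functor. In particular, $B\mapsto\overline B$ is a functor on
$\T$, and $\pi_B$ is natural in $B$.

\subsection{Local systems and abelianisation}

The \emph{fundamental groupoid} $\Pi X$ has the $0$-cells of $X$ as objects and
is generated by the $1$-cells. The relations identify the source and the target
of each $2$-cell, and identify $o(\sigma)$ with the composite of the path
$\sigma$ for each $o\in O_1$. For strict $C$, this is the fundamental groupoid of
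$NC$. A \emph{local system} on $X$ is a functor $M\colon\Pi X\to\Ab$. We keep the
name $M$ for its pullback along a morphism.

The groupoid $\Pi TB$ is generated by the $1$-dimensional positions, and parallel
ones are identified. Hence it has exactly one arrow between any two objects. For
$\sigma\colon TB\to X$, let $M_\sigma$ be the colimit of $M\circ\Pi\sigma$. It is
canonically isomorphic to $M(\sigma(i))$ for each $0$-cell $i$ of $B$. Thus
$(B,\sigma)\mapsto M_\sigma$ is a functor on $\T/X$ that inverts every morphism.
We use these isomorphisms to transport coefficients without further mention.
Regarding an $n$-cell $x$ as a morphism $TD_n\to X$ gives a group $M_x$.

\begin{definition}
  The \emph{singular homology} $H_*(X;M)$ is the homology of the nerve of $\T/X$
  with coefficients in $M$. Equivalently, it is given by the left derived
  functors $L_*\colim_{\T/X}M$.
\end{definition}

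\begin{definition}\label{def:lambda}
  The \emph{abelianisation} $\lambda(X;M)$ is given in degree $n$ by the cokernel
  of
  \begin{align*}
    \rho_n\colon\bigoplus_{o\in O_n}\ \bigoplus_{\sigma\colon TB_o\to X}M_\sigma
      &\longrightarrow\bigoplus_{x\in X_n}M_x\\
    (o,\sigma,m)&\longmapsto(o(\sigma),m)-\sum_{p\in\Pos_nB_o}(\sigma(p),m),
  \end{align*}
  where $O_0$ is empty. Its differential is $d(x,m)=(\tgt x,m)-(\src x,m)$.
\end{definition}

\noindent This is the definition of~\cite{metayer,gm}, with the operations of
the signature in place of the binary compositions. Lemma~\ref{lem:derived} below
shows that $d$ is well defined. The \emph{polygraphic homology} of $X$, with
respect to a resolution $P\to X$, is the homology of $\lambda(P;M)$.

\subsection{The relations are independent}

\begin{lemma}\label{lem:independent}
  If $P$ is a computad, then $\rho_n$ is injective, and the generators induce an
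  isomorphism $\bigoplus_{v\in V_n}M_v\cong\lambda(P;M)_n$.
\end{lemma}
\begin{proof}
  Consider the homomorphism
  \[
    \Bigl(\bigoplus_{v\in V_n}M_v\Bigr)\oplus
    \Bigl(\bigoplus_{o,\sigma}M_\sigma\Bigr)
    \longrightarrow\bigoplus_{x\in P_n}M_x
  \]
  given by the inclusion on the first summand and by $\rho_n$ on the second.
  Every $n$-cell is indecomposable or is $o(\sigma)$ for a unique pair
  $(o,\sigma)$. So both sides are sums indexed by the $n$-cells, and we filter
  both by depth. The cells $\sigma(p)$ that occur in $\rho_n(o,\sigma,m)$ have
  smaller depth than $o(\sigma)$. Hence the homomorphism preserves the
  filtrations, and on the associated graded groups it is the sum of the
  isomorphisms $M_v=M_v$ and $M_\sigma\cong M_{o(\sigma)}$. The filtrations are
  exhaustive and bounded below, so the homomorphism is bijective.
\end{proof}

Applied to the computads $TB$, this gives a resolution of length one of the
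functor $B\mapsto(\lambda\overline B)_n$.

\begin{lemma}\label{lem:ses}
  For every $n$, there is an exact sequence of free abelian groups, natural in
  $B\in\T$:
  \[
    0\longrightarrow\bigoplus_{o\in O_n}\Z\T(B_o,B)
    \xrightarrow{\ \rho_n\ }\Z\T(D_n,B)
    \longrightarrow(\lambda\overline B)_n\longrightarrow0 .
  \]
\end{lemma}
\begin{proof}
  The first map is $\rho_n$ for $X=TB$ and $M=\Z$. The second sends an $n$-cell
  $c$ to $[\pi_Bc]$. Their composite vanishes by~\eqref{eq:total}. By
  Lemma~\ref{lem:independent}, the first map is injective and its cokernel has
  the $n$-dimensional positions as a basis. These are sent to the basis of
  $(\lambda\overline B)_n$.
\end{proof}

For a weak $\omega$-category $X$ with a local system $M$, define a complex of
functors $\T/X\to\Ab$ by
\[ F_n(B,\sigma)=(\lambda\overline B)_n\otimes M_\sigma . \]

\begin{lemma}\label{lem:derived}
  There is a natural isomorphism of complexes $\colim F_*\cong\lambda(X;M)$.
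  Moreover, $L_1\colim F_n\cong\ker\rho_n$, and $L_j\colim F_n=0$ for $j\ge2$.
\end{lemma}
\begin{proof}
  Write $\J=\T/X$, and fix a tree $B'$. The set $\T(B',B)$ is the disjoint union
  of the sets $\J((B',\tau),(B,\sigma))$ over all $\tau\colon TB'\to X$. Since $M$
  inverts all morphisms of $\J$, we get an isomorphism
  \[
    \Z\T(B',B)\otimes M_\sigma\;\cong\;
    \bigoplus_{\tau\colon TB'\to X}\Z\J\bigl((B',\tau),(B,\sigma)\bigr)\otimes
    M_\tau ,
  \]
  natural in $(B,\sigma)$. Each summand on the right is a representable functor
  tensored with a fixed group $M_\tau$. Its colimit is therefore $M_\tau$, and its
  higher derived colimits vanish.

  The sequence of Lemma~\ref{lem:ses} stays exact after tensoring with
  $M_\sigma$. It thus gives a resolution of $F_n$ of length one by functors that
  are acyclic for $\colim$. On colimits, the map in this resolution is the map
  $\rho_n$ of Definition~\ref{def:lambda}. This computes all the derived colimits
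  of $F_n$. The differential of $\lambda\overline{D_n}$ sends the top position to
  its target minus its source, so the induced differential on $\colim F_*$ is the
  one in Definition~\ref{def:lambda}.
\end{proof}

\begin{proposition}\label{prop:cellular}
  For every computad $P$ and local system $M$, there is a natural isomorphism
  $H_*(P;M)\cong H_*(\lambda(P;M))$.
\end{proposition}
\begin{proof}
  The augmentation $\lambda\overline B\to\Z$ is natural in $B$. It is a
  quasi-isomorphism of bounded complexes of free abelian groups, so $F_*\to M$ is
  a resolution in the category of functors $\T/P\to\Ab$. By
  Lemmas~\ref{lem:independent} and~\ref{lem:derived}, each $F_n$ is acyclic for
  $\colim$. Hence $L_*\colim M$ is the homology of $\colim F_*=\lambda(P;M)$.
\end{proof}

\begin{remark}
  Lemma~\ref{lem:independent} has no strict analogue. The generator $\theta$ of
  $B^2\N$ satisfies $\theta\ast_0\theta=\theta\ast_1\theta$, so two different
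  composites impose the same relation on the abelianisation.
\end{remark}

\section{Homs and nerves}\label{sec:nerve}

We now compare $\T/X$ with the Street nerve. To obtain an actual map, we replace
the nerve of $\T/X$ by the simplicial set
\[ \nerve X=\hocolim_{(B,\sigma)\in\T/X}N\overline B . \]
By Corollary~\ref{cor:tree}, its projection to the nerve of $\T/X$ is a weak
equivalence.

Let $f\colon X\to C$ be a morphism into a strict $\omega$-category. Each
composite $f\sigma\colon TB\to C$ induces a strict $\omega$-functor
$\overline{f\sigma}\colon\overline B\to C$. The nerves of these form a cocone,
which defines the \emph{comparison map}
\[ \varphi_f\colon\nerve X\to NC . \]
It is natural with respect to commutative squares formed by a morphism $X'\to X$
and a strict $\omega$-functor $C'\to C$.

\subsection{Diagrams in a hom}

\begin{lemma}\label{lem:yoneda}
  For every tree $B'$ and weak $\omega$-category $X$, the map
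  \[ \hocolim_{(B,\sigma)\in\T/X}\Hom(TB',TB)\longrightarrow\Hom(TB',X) \]
  is a weak equivalence.
\end{lemma}
\begin{proof}
  The target is discrete. The fibre over $\tau$ is the nerve of the category of
  objects of $\T/X$ under $(B',\tau)$, which has an initial object.
\end{proof}

\begin{lemma}\label{lem:alpha}
  For every $k\ge1$, the maps $\nerve{S_k\sigma}$ induce a weak equivalence
  \[
    \alpha_k\colon\hocolim_{(B,\sigma)\in\T/X}\nerve{S_kTB}
    \longrightarrow\nerve{S_kX}.
  \]
\end{lemma}
\begin{proof}
  Naturally in $Y$, the simplicial set $\nerve Y$ is the diagonal of the
  bisimplicial set
  \[
    [q]\longmapsto\coprod_{B^0\to\dots\to B^q}
    N\overline{B^0}\times\Hom(TB^q,Y),
  \]
  where the coproduct is over strings of morphisms of $\T$. Homotopy colimits
  commute with diagonals, with coproducts, and with products by a fixed
  simplicial set. So it suffices to show, for each tree $B'$, that
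  \[
    \hocolim_{(B,\sigma)\in\T/X}\Hom(TB',S_kTB)\longrightarrow\Hom(TB',S_kX)
  \]
  is a weak equivalence. By~\eqref{eq:rep}, this is Lemma~\ref{lem:yoneda} for
  the tree $\br[B',\dots,B']$.
\end{proof}

The objects $S_kX$ have not been made into a simplicial object, but the strict
$\omega$-categories $S_k\overline B$ form one. We therefore have a bisimplicial
set
\[ W_kX=\hocolim_{(B,\sigma)\in\T/X}NS_k\overline B . \]
Applying Theorem~\ref{thm:am} to each $\overline B$ gives a zigzag of weak
equivalences between its diagonal and $\nerve X$. The simplicial set
$NS_0\overline B$ is the set $\Hom(TD_0,TB)$, so Lemma~\ref{lem:yoneda} gives a
weak equivalence
\begin{equation}\label{eq:W0}
  W_0X\xrightarrow{\ \simeq\ }X_0 .
\end{equation}
For $k\ge1$, the comparison maps of the morphisms
$S_k\pi_B\colon S_kTB\to S_k\overline B$ induce a map
\[
  \beta_k\colon\hocolim_{(B,\sigma)\in\T/X}\nerve{S_kTB}\longrightarrow W_kX .
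\]

\subsection{The comparison map}

\begin{proposition}\label{prop:nerve}
  Let $f\colon X\to C$ be a morphism from a weak $\omega$-category to a strict
  one. If $f$ is an equivalence, then $\varphi_f\colon\nerve X\to NC$ is a weak
  equivalence.
\end{proposition}
\begin{proof}
  We show by induction on $n\ge-1$ that $\varphi_f$ is $n$-connected for all such
  $X$, $C$ and $f$ at once. The case $n=-1$ is vacuous. Assume the claim for $n$,
  and let $f\colon X\to C$ be an equivalence.

  We first reduce to the case where $f$ is bijective on $0$-cells. Let $C'$ be
  the strict $\omega$-category with $0$-cells $X_0$, whose hom from $x$ to $y$ is
  the hom of $C$ from $fx$ to $fy$. Then $f$ factors as
  \[ X\xrightarrow{\ f'\ }C'\xrightarrow{\ g\ }C . \]
  The morphism $f'$ is bijective on $0$-cells and agrees with $f$ on homs, so it
  is an equivalence. The strict $\omega$-functor $g$ is an isomorphism on homs
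  and has the same image on $0$-cells as $f$, so it is an equivalence too. By
  Theorem~\ref{thm:folk}, $Ng$ is a weak equivalence. Since
  $\varphi_f=Ng\circ\varphi_{f'}$, we may replace $f$ by $f'$.

  The strict $\omega$-functors $\overline{f\sigma}$ induce a map of bisimplicial
  sets
  \[ \gamma_k\colon W_kX\longrightarrow NS_kC . \]
  The zigzag of Theorem~\ref{thm:am} is natural, so it identifies the diagonal of
  $\gamma$ with $\varphi_f$ up to weak equivalence. The map $\gamma_0$ is a weak
  equivalence by~\eqref{eq:W0}, because $X_0\to C_0$ is a bijection.

  Let $k\ge1$. We have $f\circ\sigma=\overline{f\sigma}\circ\pi_B$ for each
  $(B,\sigma)$. Applying $S_k$ and using the naturality of the comparison map, we
  see that the following square commutes:
  \[
    \begin{tikzcd}[column sep=large]
      {\displaystyle\hocolim_{(B,\sigma)\in\T/X}\nerve{S_kTB}}
        \ar[r,"\alpha_k"]\ar[d,"\beta_k"'] &
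      {\nerve{S_kX}}\ar[d,"\varphi_{S_kf}"]\\
      W_kX\ar[r,"\gamma_k"'] & NS_kC
    \end{tikzcd}
  \]
  Both $f$ and $\pi_B$ are equivalences that are bijective on $0$-cells. Hence
  $S_kf$ and $S_k\pi_B$ are disjoint unions of finite products of equivalences,
  and so they are equivalences. Their targets are strict by
  Proposition~\ref{prop:hom}, so the inductive hypothesis applies to them. It
  shows that $\varphi_{S_kf}$ is $n$-connected and, with (C2), that $\beta_k$ is
  $n$-connected. The map $\alpha_k$ is a weak equivalence by
  Lemma~\ref{lem:alpha}. By (C1), $\gamma_k$ is $n$-connected.

  By (C3), the diagonal of $\gamma$ is $(n+1)$-connected, and so is $\varphi_f$.
\end{proof}

\begin{corollary}\label{cor:invariance}
  If a morphism of weak $\omega$-categories $r\colon X\to Y$ is a trivial
  fibration, then $\T/X\to\T/Y$ is a weak equivalence on nerves.
\end{corollary}
\begin{proof}
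  The comma category of this functor over $(B,\sigma)$ is $\T/(X\times_YTB)$. The
  composite $X\times_YTB\to TB\to\overline B$ is a trivial fibration. By
  Proposition~\ref{prop:nerve} and Corollary~\ref{cor:tree}, the comma category
  is weakly contractible. We conclude by Quillen's Theorem~A~\cite{quillen}.
\end{proof}

\subsection{Polygraphic and singular homology agree}

\begin{theorem}\label{thm:main}
  Fix a contractible signature, for instance that of Batanin and Leinster.
  \begin{enumerate}
  \item Let $C$ be a strict $\omega$-category with a local system $M$. For every
    morphism $f\colon P\to C$ from a computad that is an equivalence, and in
    particular for every resolution, there is an isomorphism
    \[ H_*\bigl(\lambda(P;M)\bigr)\cong H_*(NC;M). \]
  \item Let $X$ be a weak $\omega$-category with a local system $M$. For every
    resolution $P\to X$, there is an isomorphism
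    \[ H_*\bigl(\lambda(P;M)\bigr)\cong H_*(X;M). \]
  \end{enumerate}
  Both isomorphisms are natural in $M$ and in the morphism out of $P$.
\end{theorem}
\begin{proof}
  In both cases, $H_*(\lambda(P;M))\cong H_*(P;M)$ by
  Proposition~\ref{prop:cellular}. The second statement then follows from
  Corollary~\ref{cor:invariance}.

  For the first, Proposition~\ref{prop:nerve} gives
  $H_*(NC;M)\cong H_*(\nerve P;\varphi_f^*M)$. The spectral sequence of the
  homotopy colimit $\nerve P$ has the form
  \[
    E^2_{p,q}=L_p\colim_{(B,\sigma)\in\T/P}H_q(N\overline B;M)
    \ \Longrightarrow\ H_{p+q}(\nerve P;\varphi_f^*M),
  \]
  where $M$ is pulled back along $\overline{f\sigma}$. Since $N\overline B$ is
  weakly contractible, $H_q(N\overline B;M)$ is $M_\sigma$ for $q=0$ and vanishes
  otherwise. The spectral sequence collapses to $H_*(P;M)$. All the maps used are
  natural.
\end{proof}

\section{Applications to Eckmann--Hilton phenomena}\label{sec:applications}

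The Eckmann--Hilton argument is invisible to the generators of a strict
computad. We now use the main theorem to see how it shows up in the generators of
a weak one. Coefficients are in $\Z$ throughout.

\subsection{The size of a resolution}

\begin{corollary}
  Let $P\to C$ be an equivalence from a computad to a strict $\omega$-category.
  If $P$ has $r<\infty$ generators of dimension $n$, then $H_n(NC)$ is generated
  by at most $r$ elements.
\end{corollary}
\begin{proof}
  By Theorem~\ref{thm:main} and Lemma~\ref{lem:independent}, the group $H_n(NC)$
  is a subquotient of $\Z^r$.
\end{proof}

\begin{example}
  The nerve of $B^2\N$ is a $K(\Z,2)$~\cite{ara-B}. So its weak polygraphic
  homology is $\Z$ in every even degree and zero in every odd degree, as Guetta
  expected. Although $B^2\N$ is strictly free on one $2$-cell, each of its weak
  resolutions has a generator in every even dimension.
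\end{example}

\subsection{Homs as loop spaces}

To compute the homology of a hom, we first need a K\"unneth theorem.

\begin{lemma}\label{lem:product}
  For all weak $\omega$-categories $X$ and $Y$, the map
  $\nerve{X\times Y}\to\nerve X\times\nerve Y$ is a weak equivalence.
\end{lemma}
\begin{proof}
  The comma categories of $\T/(X\times Y)\to\T/X\times\T/Y$ are the categories
  $\T/(TB\times TB')$. The morphism $\pi_B\times\pi_{B'}$ is a trivial fibration,
  so they have the homotopy type of $N\overline B\times N\overline{B'}$ by
  Proposition~\ref{prop:nerve}. This is weakly contractible, and Quillen's
  Theorem~A applies.
\end{proof}

The next result is an analogue for computads of Adams' cellular model for loop
spaces~\cite{adams}. It is stated for the standard signature, where the homs of a
computad are computads whose generators are their indecomposable
cells~\cite{bm}.

\begin{proposition}\label{prop:loops}
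  Let $P$ be a computad for the standard signature, with a single
  $0$-dimensional generator $x$ and no $1$-dimensional generators. Write
  $\Omega P=\Omega(P,x,x)$. Then $\nerve P$ is simply connected, and
  $\nerve{\Omega P}$ is weakly equivalent to its loop space. The homology of this
  loop space is computed by the complex $\lambda(\Omega P;\Z)$, which has the
  indecomposable cells of $\Omega P$ as a basis.
\end{proposition}
\begin{proof}
  The diagonal of $W_\bullet P$ is weakly equivalent to $\nerve P$, and $W_0P$ is
  weakly contractible by~\eqref{eq:W0}. For $k\ge1$, the maps $\alpha_k$ and
  $\beta_k$ are weak equivalences by Lemma~\ref{lem:alpha} and
  Proposition~\ref{prop:nerve}. Hence
  \[ W_kP\simeq\nerve{S_kP}=\nerve{(\Omega P)^k}. \]
  These equivalences commute with the $k$ natural projections $S_k\to S_1$, which
  induce the Segal map $W_kP\to(W_1P)^k$. By Lemma~\ref{lem:product}, the Segal
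  map is a weak equivalence.

  Every $1$-cell of $P$ comes from $TD_0$. Any two of them are joined by a
  $2$-cell, since $\pi_{D_0}$ is a trivial fibration. So any two $0$-cells of
  $\Omega P$ are joined by a $1$-cell, and $W_1P\simeq\nerve{\Omega P}$ is
  connected. By Segal's theorem~\cite[Proposition~1.5]{segal}, $W_1P$ is weakly
  equivalent to the loop space of the diagonal of $W_\bullet P$. That diagonal is
  connected and has a connected loop space, so it is simply connected.

  Finally, $\Omega P$ is a computad by~\cite{bm}, so
  Proposition~\ref{prop:cellular} and Lemma~\ref{lem:independent} apply to it.
\end{proof}

\begin{example}
  Let $P$ be the Eckmann--Hilton computad of~\cite{bm}. It has one
  $0$-dimensional generator $x$ and two $2$-dimensional generators
  $a,b\colon\id x\to\id x$. The complex $\lambda(P;\Z)$ is $\Z$ in degree $0$ and
  $\Z^2$ in degree $2$. Since $\nerve P$ is simply connected, it is equivalent to
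  $S^2\vee S^2$. By the Bott--Samelson theorem~\cite{bs}, the homology of its loop
  space is the tensor algebra on two classes of degree one. The indecomposable
  cells of $\Omega P$ therefore span a complex with
  \[ H_n\bigl(\lambda(\Omega P;\Z)\bigr)\cong\Z^{2^n}\qquad(n\ge0). \]
  In the strict $\omega$-category on the same generators, the hom is instead the
  commutative monoid $\N^2$. Its nerve is a torus, with no homology above degree
  two.
\end{example}

\end{document}
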